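\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
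\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Higher Laplacians on semisimple symmetric spaces]{Higher Laplacians on semisimple symmetric spaces and the Engli\v{s}--Peetre conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a semisimple pseudo-Hermitian symmetric space. Schwarz proved that the higher Laplacians $L_m$ generate the algebra $\DD_G(X)$ of invariant differential operators if the isotropy representation is irreducible. We show that they do so on every $X$, for all invariant metrics outside finitely many hyperplanes. For an arbitrary metric we determine the normalization of the algebra which they generate. If $X$ is Hermitian, it consists of all differential operators that commute with the biholomorphic isometries. The conjecture of Engli\v{s} and Peetre says that no normalization is needed. We show that this is false, already for the Bergman metric on the product of a disc and a two-dimensional ball.
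\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/H$ be a semisimple pseudo-Hermitian symmetric space with displacement group $G$, and let $\Aut(X)$ be its group of biholomorphic isometries. The $G$-invariant differential operators form a polynomial algebra $\DD_G(X)$, and one would like to have generators that come from the geometry of $X$. Natural candidates are the higher Laplacians
\[
L_m=(-1)^m(\overline D{}^m)^*\,\overline D{}^m,\qquad m\geq1,
\]
of Engli\v{s} and Peetre \cite{EP96}, where $\overline D$ is the covariant Cauchy--Riemann operator. The unital algebra $\LL(X)$ generated by them satisfies
\[
\LL(X)\subseteq\DD_{\Aut(X)}(X)\subseteq\DD_G(X).
\]

\begin{conjecture}[Engli\v{s}--Peetre]
If $X$ is a semisimple Hermitian symmetric space, then $\LL(X)=\DD_{\Aut(X)}(X)$.
\end{conjecture}

Schwarz \cite{Sch} showed that $L_1,L_3,\ldots,L_{2r-1}$ freely generate $\DD_G(X)$ if $X$ is simple of rank $r$ and its isotropy representation is irreducible. This proves the conjecture for simple spaces. He also proved it for powers of a space of rank one, and left the general case open.

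To state our results, let $\frakg_1,\ldots,\frakg_N$ be the simple ideals of $\frakg_\CC$. We call them the \emph{components} of $X$. Each $\frakg_i$ is the complexified Lie algebra of an irreducible bounded symmetric domain $\Omega_i$, its \emph{type}. The Ricci endomorphism acts on the corresponding part of the complexified tangent space by a scalar $-\varepsilon_i\neq0$, and the numbers $\varepsilon_i$ parametrize the invariant metrics. If $X$ is Hermitian, the components correspond to the irreducible factors and the $-\varepsilon_i$ are their Einstein constants. The main theorem of \cite{Sch} concerns the case $N=1$.

\begin{mainthm}\label{A}
For any types $\Omega_1,\ldots,\Omega_N$ there is a finite set $\Sigma$ of algebraic numbers with the following property. If $X$ has components of these types and $\varepsilon_i/\varepsilon_j\notin\Sigma$ for all $i\neq j$, then the higher Laplacians generate $\DD_G(X)$.
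\end{mainthm}

The next result needs no assumption on the metric. Let $\Pi$ be the group of those permutations of the components which preserve $\Omega_i$ and $\varepsilon_i$. It acts on $\DD_G(X)$, and for Hermitian $X$ we have $\DD_G(X)^\Pi=\DD_{\Aut(X)}(X)$.

\begin{mainthm}\label{B}
For every semisimple pseudo-Hermitian symmetric space $X$, the algebra $\LL(X)$ is finitely generated and its normalization is $\DD_G(X)^\Pi$. That is, $\DD_G(X)^\Pi$ is a finite $\LL(X)$-module, and each of its elements is a quotient of two polynomials in the higher Laplacians.
\end{mainthm}

Thus the conjecture holds for generic metrics, and it always holds up to normalization. Neither restriction can be dropped.

\begin{mainthm}\label{C}
The conjecture of Engli\v{s} and Peetre fails for the following Hermitian symmetric spaces.
\begin{enumerate}
\item[(i)] Every $X$ with two non-isomorphic irreducible factors such that $\varepsilon_i=\varepsilon_j$. This includes the Bergman metric on every bounded symmetric domain which is not a power of an irreducible one.
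\item[(ii)] $\Omega\times\Omega$ with the Bergman metric, where $\Omega$ is the unit ball of complex $r\times r$ matrices and $r\geq37$.
\item[(iii)] The product of the unit ball of $2\times2$ matrices and two discs, with $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(4,\,3+\sqrt3,\,3-\sqrt3)$.
\end{enumerate}
\end{mainthm}

For two components we obtain an explicit set $\Sigma$ and free generators, see Theorem~\ref{thm:two}. In particular, this covers the simple spaces which are excluded in \cite{Sch}.

\begin{mainthm}\label{D}
Let $X$ be simple of rank $R$, with reducible isotropy representation. The higher Laplacians generate $\DD_G(X)$ if and only if the metric is not Einstein. In that case $L_1,L_2,\ldots,L_R$ are algebraically independent generators.
\end{mainthm}

We do not obtain a complete list of the exceptional metrics, and we do not claim that the bound $37$ is sharp. Example (iii) shows that the conjecture can fail even if all ratios $\varepsilon_i/\varepsilon_j$, $i\ne j$, are irrational.

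\medskip\noindent
\textbf{Earlier work and comments.}
Before \cite{Sch}, the conjecture was known for polydiscs of dimension two and three \cite{EP96}, and for simple spaces of rank at most three by work of Zhang \cite{Zh00} and Engli\v{s}; see the account in \cite{Sch}. The negative statement on reducible isotropy in \cite[Remark~2.4]{Sch} applies to multiples of the Killing form, that is, to the Einstein case of Theorem~\ref{D}. Zhang observed that $L_m$ is a sum of Shimura operators, whose eigenvalues were later determined by Sahi and Zhang \cite{SZ}. We do not use these eigenvalues.

We work with the logarithm of the series $\sum t^mL_m/m!$, which is additive on products. This is the analytic counterpart of Schwarz's reduction to connected graphs. The series is the asymptotic expansion of a Laplace transform of the spherical function, taken in the coordinates of the symplectic duality of Di~Scala and Loi \cite{DL}. The critical value of the phase gives the terms which Schwarz obtains from trees. The Hessian gives the next terms, and these tell the components apart. For the Berezin transform, generators were extracted from an asymptotic expansion by Engli\v{s} \cite{En98}. The weighted power sums in Section~\ref{sec:all} are deformed Newton sums as in \cite{SV}. Behind Theorem~\ref{C}(i) is the classical fact that Killing potentials on a K\"ahler--Einstein manifold all have the same Laplace eigenvalue \cite{Ma57}.

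\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:prod} fixes the notation and reduces the problem to one about polynomials. Section~\ref{sec:model} contains the integral formula and the two leading terms. Theorems~\ref{B} and~\ref{D} are proved in Section~\ref{sec:all}. Theorem~\ref{A} is proved in Section~\ref{sec:generic} by means of Borel summation, and Theorem~\ref{C} in Section~\ref{sec:exc}.

\section{Higher Laplacians on products}\label{sec:prod}

\subsection{Irreducible domains}
Let $\Omega$ be an irreducible bounded symmetric domain of dimension $n$ and rank $r$, with base point $o$ and isotropy group $K$. Its complexified Lie algebra has a grading $\frakq_-\oplus\mathfrak k_\CC\oplus\frakq_+$. Harish-Chandra's strongly orthogonal roots provide $E_1,\ldots,E_r\in\frakq_+$ such that the pairs $E_j,\overline E_j$ are standard generators of commuting copies of $\mathfrak{sl}_2$. The elements $A_j=E_j+\overline E_j$ span a Cartan subspace, and we write $h\in\RR^r$ for $\sum h_jA_j$.

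The positive restricted roots are $2h_j$, $h_j\pm h_k$ $(j<k)$ and $h_j$, with multiplicities $1$, $a\geq1$ and $2b\geq0$. For $r=1$ we put $a=2$. The triple $(r,a,b)$ determines $\Omega$, and the Weyl group $W$ consists of the signed permutations. Set
\[
p=2+a(r-1)+b,\qquad \rho_j=\tfrac12\bigl(1+b+a(r-j)\bigr).
\]
The Killing form satisfies $B(E_j,\overline E_j)=2p$, and we give $\Omega$ the metric $B/2p$.

For $\lambda\in\CC^r$, let $\beta_\lambda$ be the function on $\Omega$ which is invariant under the unipotent Iwasawa subgroup and equals $2\sum\lambda_jh_j$ at $\exp(h)o$. The spherical functions are
\[
\phi_\lambda(z)=\int_Ke^{\beta_{\lambda+\rho}(kz)}\,dk .
\]
We identify an invariant differential operator with its eigenvalue on $\phi_\lambda$. By Harish-Chandra's theorem \cite{He84}, the algebra $\DD(\Omega)$ of these operators becomes the algebra of symmetric polynomials in $y_j=\lambda_j^2$. This is the coordinate ring of the affine space $V=\CC^r/W$. We write $P_k=\sum_jy_j^k$.

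\subsection{Components}
Now let $X=G/H$ be as in the introduction; see \cite{Sh71} and \cite[\S2]{Sch} for the structure theory. The group $H$ is connected, and there is a grading $\frakg_\CC=\frakq_-\oplus\frakh_\CC\oplus\frakq_+$ by the eigenvalues of an element $Z=\sum Z_i$, $Z_i\in\frakg_i$. Each $\frakg_i$ is graded, and this defines its type $\Omega_i$. Thus
\begin{equation}\label{eq:tensor}
\DD_G(X)=\sU(\frakg)^H/\bigl(\sU(\frakg)\frakh_\CC\cap\sU(\frakg)^H\bigr)=\DD(\Omega_1)\otimes\cdots\otimes\DD(\Omega_N),
\end{equation}
and $\Pi$ permutes the factors.

The $\frakh_\CC$-modules $\frakq_\pm\cap\frakg_i$ are irreducible and pairwise inequivalent. Hence the complexified metric is the orthogonal sum of the forms $(2p_is_i)^{-1}B|_{\frakg_i}$ for certain $s_i\in\CC^*$. The Ricci tensor is $-B/2$, so
\[
\varepsilon_i=p_is_i .
\]
If $X$ is Hermitian, its $i$-th factor is a rescaling of $\Omega_i$ for $s_i>0$ and of the compact dual for $s_i<0$. Then $\Pi$ is the group of permutations of isomorphic factors, and $\DD_G(X)^\Pi=\DD_{\Aut(X)}(X)$ by \cite[\S4]{Sch}. If $X$ is simple with reducible isotropy representation, then $\frakg$ is a complex Lie algebra. In this case there are two components of the same type, and $s_2=\overline{s_1}$.

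\subsection{Cumulants}
Let $(X_\alpha)$ and $(Y_\alpha)$ be bases of $\frakq_+$ and $\frakq_-$ which are dual with respect to the metric. By \cite[Proposition~2.7]{Sch}, whose proof does not use simplicity, $L_m$ is represented in \eqref{eq:tensor} by
\begin{equation}\label{eq:L}
\sum_{\alpha_1,\ldots,\alpha_m}Y_{\alpha_1}\cdots Y_{\alpha_m}X_{\alpha_1}\cdots X_{\alpha_m}.
\end{equation}
Put $L_0=1$ and $\theta=t\,\partial/\partial t$, and define the formal series
\[
F_X(t)=\sum_{m\geq0}\frac{t^m}{m!}L_m,\qquad U_X(t)=\theta\log F_X(t)=\sum_{m\geq1}\kappa_mt^m .
\]
Then $L_m-(m-1)!\,\kappa_m$ is a polynomial in $\kappa_1,\ldots,\kappa_{m-1}$, so the \emph{cumulants} $\kappa_m$ generate $\LL(X)$. Since $\frakq_\pm$ are abelian and the components commute, \eqref{eq:L} and the multinomial theorem give
\begin{equation}\label{eq:prod}
F_X(t)=\prod_iF_{\Omega_i}(s_it),\qquad U_X(t)=\sum_iU_{\Omega_i}(s_it).
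\end{equation}
The cumulants of $\Omega_i$ are polynomials with algebraic coefficients, because \eqref{eq:L} and the Harish-Chandra isomorphism are defined over $\overline\QQ$. Formula \eqref{eq:prod} defines a subalgebra of $\bigotimes\DD(\Omega_i)$ for every $s\in(\CC^*)^N$, whether or not $s$ comes from a real metric. Sections~\ref{sec:all} and~\ref{sec:generic} apply to all such $s$.

\section{An integral model}\label{sec:model}

In this section $\Omega$ is irreducible, $F=F_\Omega$ and $U=U_\Omega$.

\subsection{A Laplace transform}
Put $x_j=\sinh^2h_j$ and define $\psi_\lambda(x)=\phi_\lambda(\exp(h)o)$. Let $\mu$ be the $K$-invariant function on $\Omega$ with $\mu(\exp(h)o)=\sum x_j$. It is smooth, since $\mu(go)=B(\Ad(g)Z-Z,Z)/2p$. On the chamber $\sC=\{x_1>\cdots>x_r>0\}$ consider the probability measure
\[
d\omega(x)=\mathrm{const}\cdot\prod_jx_j^be^{-x_j}\prod_{j<k}(x_j-x_k)^a\,dx,
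\]
and set
\[
\Phi(t;\lambda)=\int_\sC\psi_\lambda(tx)\,d\omega(x),\qquad t>0.
\]
Volumes, gradients and Hessians on $\Omega$ are taken in the invariant metric for which the $A_j$ are orthonormal.

\begin{proposition}\label{prop:int}
The series $F(t;\lambda)$ is the asymptotic expansion of $\Phi(t;\lambda)$ as $t\to0$, and
\[
\Phi(t;\lambda)=(\pi t)^{-n}\int_\Omega e^{-\mu/t}\,e^{\beta_{\lambda+\rho}} .
\]
\end{proposition}

\begin{proof}
Write $v\in\frakq_+$ as $\Ad(k)\sum\xi_jE_j$ with $\xi_j\geq0$, and put $x(v)=(\xi_1^2,\ldots,\xi_r^2)$. For $\xi=\sinh h$ and $d=(\cosh h)^{-1/2}$ we have
\[
\begin{pmatrix}1&0\\\xi&1\end{pmatrix}\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
=\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}
\begin{pmatrix}\cosh h&\sinh h\\\sinh h&\cosh h\end{pmatrix}
\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}.
\]
Regard $\phi_\lambda$ as a function on the group. Its holomorphic extension near the identity is locally $K_\CC$-biinvariant. Hence $\phi_\lambda(\exp\bar v\exp v)=\psi_\lambda(x(v))$ for small $v$. By \eqref{eq:L}, the eigenvalue of $L_m$ is therefore the value at $0$ of $(\sum_\alpha\partial_\alpha\bar\partial_\alpha)^m\psi_\lambda(x(v))$, in unitary coordinates on $\frakq_+$. So $F$ is the asymptotic expansion of the Gaussian integral
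\[
(\pi t)^{-n}\int_{\frakq_+}e^{-|v|^2/t}\,\psi_\lambda(x(v))\,dv ,
\]
which equals $\Phi$ by polar coordinates. The substitution $\xi_j=\sinh h_j$ turns the polar density $\prod_{\alpha>0}\alpha(\xi)^{m_\alpha}d\xi$ of $\frakq_+$ into the polar density $\prod_{\alpha>0}(\sinh\alpha(h))^{m_\alpha}dh$ of $\Omega$, because $\xi_j^2-\xi_k^2=\sinh(h_j+h_k)\sinh(h_j-h_k)$. Thus $\Phi=(\pi t)^{-n}\int_\Omega e^{-\mu/t}\phi_\lambda$. As $\mu$ is $K$-invariant, we may replace $\phi_\lambda$ by $e^{\beta_{\lambda+\rho}}$.
\end{proof}

\subsection{The two leading terms}
Put $w_j=(1+4t^2y_j)^{1/2}$ for $1\leq j\leq r$, and $w_0=1$. For $0\leq j\leq k\leq r$ with $k\geq1$, let $m_{jk}$ be $b$ if $j=0$, $1$ if $j=k$, and $a$ otherwise.

\begin{proposition}\label{prop:top}
The cumulants $\kappa_{2k-1}$ and $\kappa_{2k}$ have degree at most $k$ in $y$, and coefficientwise in $t$ we have
\begin{equation}\label{eq:exp}
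\hbar\,U(\hbar t;\hbar^{-2}y)=U_0(t;y)+\hbar\,U_1(t;y)+O(\hbar^2),
\end{equation}
where
\[
U_0=\sum_{j=1}^r\frac{w_j-1}{2t},\qquad
U_1=\frac12\sum_{j\leq k}m_{jk}\Bigl(\frac1{w_jw_k}-1\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\chi$ be a $K$-invariant cut-off function with small support which equals $1$ near $o$. For small real $\lambda$ consider
\[
I(\hbar,\lambda)=(\pi\hbar)^{-n}\int_\Omega\chi\,e^{(\beta_\lambda-\mu)/\hbar}\,e^{\beta_\rho}.
\]
The function $\mu$ has a non-degenerate minimum at $o$. By Laplace's method with parameters, $\Theta=\hbar\log I$ is smooth in $(\hbar,\lambda)$ up to $\hbar=0$. Let $\sum\hbar^k\Theta_k(\lambda)$ be its Taylor series. By Proposition~\ref{prop:int}, $I(t,t\lambda)$ has the expansion $F(t;\lambda)$. Hence
\[
\log F(t;\lambda)=\sum_{k\geq0}t^{k-1}\Theta_k(t\lambda)
\]
as formal series. This gives the degree bounds, and \eqref{eq:exp} with $U_0=\theta(t^{-1}\Theta_0(t\lambda))$ and $U_1=\theta\,\Theta_1(t\lambda)$.

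We compute $\Theta_0$ and $\Theta_1$ for regular $\lambda$, writing $w_j$ for its value at $t=1$. Along the flat $\exp(\RR^r)o$, the gradients of $\mu$ and $\beta_\lambda$ are tangent to the flat. So the critical point is $\exp(h)o$ with $\sinh2h_j=2\lambda_j$ and $\cosh2h_j=w_j$. Therefore $\Theta_0=\sum(2\lambda_jh_j-\sinh^2h_j)$ and $\partial_j\Theta_0=2h_j$. It follows that $\sum\lambda_j\partial_j\Theta_0-\Theta_0=\sum(w_j-1)/2$, which is the formula for $U_0$.

If a Killing field $T$ annihilates a function $f$, then $\operatorname{Hess}f(T,T)=\frac12\langle\nabla f,\nabla|T|^2\rangle$. Along the flat, the Killing fields of $K$ and of the unipotent subgroup that belong to a root $\alpha$ have lengths proportional to $|\sinh\alpha(h)|$ and $e^{-\alpha(h)}$, respectively. They span the same subspace of the tangent space. These subspaces are orthogonal to each other and to the flat, which is totally geodesic. At the critical point $\nabla\mu=\nabla\beta_\lambda=2\lambda$. Hence $\frac12\operatorname{Hess}(\mu-\beta_\lambda)$ has the eigenvalues $w_j$ along the flat, and the eigenvalue
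\[
\alpha(\lambda)\bigl(\coth\alpha(h)+1\bigr)=e^{\alpha(h)}\frac{\alpha(\lambda)}{\sinh\alpha(h)}
\]
with multiplicity $m_\alpha$ for each $\alpha>0$. The last quotient is $1$ for $\alpha=2h_j$ and $((1+w_j)/2)^{1/2}$ for $\alpha=h_j$. Its product over the two roots $h_j\pm h_k$ is $(w_j+w_k)/2$. The exponentials multiply to $e^{2\beta_\rho}$, so they cancel the amplitude in Laplace's formula. Thus
\[
\Theta_1=-\frac12\sum_{j\leq k}m_{jk}\log\frac{w_j+w_k}2 .
\]
Finally, restoring $t$, we have $\theta w_j=w_j-w_j^{-1}$ and hence $\theta\log(w_j+w_k)=1-(w_jw_k)^{-1}$.
\end{proof}

Using $2\sum_{1\leq j<k}(w_jw_k)^{-1}=(\sum_{j\geq1} w_j^{-1})^2-\sum_{j\geq1} w_j^{-2}$ and the binomial series, we obtain, modulo $\CC[P_1,\ldots,P_{k-1}]$,
\begin{equation}\label{eq:lin}
\kappa_{2k-1}\equiv\frac{(-1)^{k-1}}k\binom{2k-2}{k-1}P_k,\qquad
\kappa_{2k}\equiv\frac{(-1)^k}2\binom{2k}k\,e_k(\Omega)\,P_k,
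\end{equation}
where
\[
e_k(\Omega)=b+ar+(2-a)c_k,\qquad c_k=2^{2k-1}\binom{2k}k^{-1}.
\]
Since $c_1=1$ and $c_{k+1}/c_k\leq(k+1)/k$, we have $e_1(\Omega)=p$ and $e_k(\Omega)>0$ for $k\leq r$. The first congruence shows that $\kappa_1,\kappa_3,\ldots,\kappa_{2r-1}$ are coordinates on $V$, which is Schwarz's theorem.

\section{Higher Laplacians for arbitrary metrics}\label{sec:all}

In this section we use the rescaled variables $y_{ij}=s_i^2\lambda_{ij}^2$, $1\leq j\leq r_i$, and put $R=\sum r_i$. Then $\DD_G(X)^\Pi=\CC[y]^\sW$ with $\sW=(\prod_i\mathfrak S_{r_i})\rtimes\Pi$.

\subsection{The normalization}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{eq:prod} and Proposition~\ref{prop:top}, the parts of degree $k$ of $\kappa_{2k-1}$ and $\kappa_{2k}$ are the coefficients of $t^{2k-1}$ and $t^{2k}$ in
\[
T_0=\sum_is_i^{-1}U_0^{\Omega_i}(t;y_i)\qquad\text{and}\qquad T_1=\sum_iU_1^{\Omega_i}(t;y_i).
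\]
They generate a graded algebra $\sA\subseteq\operatorname{gr}\LL(X)\subseteq\CC[y]^\sW$.

\emph{First step.} Suppose that all coefficients of $T_1$ vanish at a point $y$. Continue $T_1$ analytically along a ray in the $t$-plane which avoids the branch points. Then $w_{ij}^{-1}\to0$ whenever $y_{ij}\neq0$, so the limit of $T_1$ is negative unless $y=0$. By the graded Nullstellensatz, $\CC[y]$ is a finite module over a finitely generated graded subalgebra of $\sA$, and hence so is $\CC[y]^\sW$. By induction on the degree, homogeneous module generators of $\CC[y]^\sW$ over $\sA$ are also module generators over $\LL(X)$. By the Artin--Tate lemma, $\sA$ and $\LL(X)$ are finitely generated algebras.

\emph{Second step.} We show that $\sA$ and $\CC[y]^\sW$ have the same field of fractions. Let $y$ be a point with distinct non-zero coordinates, such that $T_1(t;\pi y)\neq T_1(t;y)$ for each permutation $\pi$ of the $R$ variables which does not fix $T_1$. These points form a non-empty Zariski open set. Suppose that $\sA$ does not separate $y$ from $y'$. The coefficients of $T_0$ give
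\[
\sum_{i,j}s_i^{-1}y_{ij}^k=\sum_{i,j}s_i^{-1}(y'_{ij})^k\qquad(k\geq1).
\]
So the measures $\sum s_i^{-1}\delta_{y_{ij}}$ and $\sum s_i^{-1}\delta_{y'_{ij}}$ agree on $\CC^*$. The first has $R$ atoms there. Hence $y'=\pi y$ for a permutation $\pi$ which preserves the weights $s_i$, and $\pi$ fixes $T_1$ by the choice of $y$.

Now $2T_1$ is a quadratic polynomial in the independent functions $w_{ij}^{-1}$. A product of two different ones has coefficient $a_i\neq0$ if both belong to the component $i$, and coefficient $0$ otherwise. The linear coefficients are the $b_i$. Therefore $\pi$ permutes the components and preserves $(r_i,a_i,b_i,s_i)$, that is, $\pi\in\sW$. Thus the finite map $\CC^R/\sW\to\operatorname{Spec}\sA$ is generically injective, and hence birational.

\emph{Third step.} Let $H(d)$ be the dimension of the space of $\sW$-invariants of degree at most $d$, so $H(d)\sim cd^R$ with $c>0$. By the first two steps, some non-zero homogeneous element of $\sA$, of degree $d_0$ say, multiplies $\CC[y]^\sW$ into $\sA$. Hence the space $\LL_d$ of elements of $\LL(X)$ of degree at most $d$ has dimension at least $H(d-d_0)$. Let $D\neq0$ be a $\sW$-invariant of degree $e$. For large $d$ we have $2H(d-d_0)>H(d+e)$, and therefore $D\,\LL_d\cap\LL_d\neq0$. So $D$ lies in the field of fractions of $\LL(X)$. Since $\CC[y]^\sW$ is normal, the theorem follows.
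\end{proof}

\subsection{Two components}

\begin{theorem}\label{thm:two}
Let $X$ have two components, of ranks $r_1\leq r_2$, and assume that
\begin{equation}\label{eq:nonres}
s_1e_k(\Omega_1)\neq s_2e_k(\Omega_2)\qquad\text{for }1\leq k\leq r_1 .
\end{equation}
Then $L_1,L_3,\ldots,L_{2r_2-1}$ together with $L_2,L_4,\ldots,L_{2r_1}$ are algebraically independent generators of $\DD_G(X)$.
\end{theorem}

\begin{proof}
Let $\DD_k$ be generated by the power sums $P_l^{(i)}=\sum_jy_{ij}^l$ with $l\leq k$, $i=1,2$. It contains $\kappa_1,\ldots,\kappa_{2k}$. By \eqref{eq:lin}, $\kappa_{2k-1}$ and $\kappa_{2k}$ are congruent modulo $\DD_{k-1}$ to non-zero multiples of
\[
s_1^{-1}P_k^{(1)}+s_2^{-1}P_k^{(2)}\qquad\text{and}\qquad e_k(\Omega_1)P_k^{(1)}+e_k(\Omega_2)P_k^{(2)} .
\]
For $k\leq r_1$, \eqref{eq:nonres} therefore gives $\DD_k=\DD_{k-1}[L_{2k-1},L_{2k}]$. For $k>r_1$ we have $P_k^{(1)}\in\DD_{k-1}$, so $\DD_k=\DD_{k-1}[L_{2k-1}]$. Hence the listed operators generate $\DD_{r_2}=\DD_G(X)$. They are independent because their number is the transcendence degree $r_1+r_2$.
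\end{proof}

Condition \eqref{eq:nonres} holds unless $s_1/s_2$ is one of at most $r_1$ positive rational numbers. It reduces to $\varepsilon_1\neq\varepsilon_2$ if $\Omega_1=\Omega_2$, if $r_1=1$, or if $a_1=a_2=2$.

\begin{proof}[Proof of Theorem~\ref{D}]
There are two components of the same type, each of rank $R/2$. If the metric is not Einstein, then $s_1\neq s_2$ and Theorem~\ref{thm:two} applies. Otherwise $\Pi$ has order two, and $\LL(X)\subseteq\DD_G(X)^\Pi\neq\DD_G(X)$.
\end{proof}

\section{Higher Laplacians for generic metrics}\label{sec:generic}

The cumulants supply only two leading terms in each degree, so the last argument does not extend to $N\geq3$. Instead we show that they separate points and tangent vectors. Until Section~\ref{subsec:main} we fix an irreducible domain $\Omega$.

A \emph{datum} $d$ is either a pair $(z,z')$ of points of $V$, or a tangent vector $v$ at a point $z\in V$. We call $z,z'$, respectively $z$, its \emph{base points}. The datum is \emph{trivial} if $z=z'$, respectively $v=0$. We associate to it the series
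\[
f_d(t)=U(t;z)-U(t;z'),\qquad\text{respectively}\qquad f_d(t)=\partial_vU(t;z).
\]
By \eqref{eq:lin}, $f_d=0$ only if $d$ is trivial.

\subsection{Borel summation}
A formal series is \emph{summable in the direction} $\vartheta$ if it is the Gevrey asymptotic expansion of order one of a holomorphic function on a sector with bisector $\vartheta$ and opening greater than $\pi$. This function is unique and is called the sum. Summation is compatible with sums, products, derivatives, and inverses of series with non-zero constant term. A series which is summable in every direction converges. For these facts see \cite[Chapter~6]{Ba}.

\begin{lemma}\label{lem:sum}
The function $\Phi$ extends holomorphically to $\{|\arg t|<3\pi/2\}\times V$. It is $O((1+|t|)^M)$ on $|\arg t|\leq\pi$ for some $M$, locally uniformly on $V$. In each direction $|\vartheta|<\pi$, the series $F$ and $\partial_vF$ are summable with sums $\Phi$ and $\partial_v\Phi$. Consequently $f_d$ is summable in these directions, and its sum is jointly meromorphic in $d$ and $t$ for $|\arg t|<3\pi/2$.
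\end{lemma}

\begin{proof}
We use the doubling formula of Kr\"otz and Stanton, \cite[\S4]{KS04} and \cite[\S1]{KS05}. Let $\pi_\lambda$ be the spherical principal series on $L^2(K/Z_K(\mathfrak a))$, with spherical vector $1$. Then $\pi_\lambda(\exp ih')1$ is defined by holomorphic continuation if $|\alpha(h')|<\pi/2$ for all roots $\alpha$, it depends holomorphically on $\lambda$, and
\[
\phi_\lambda(\exp(h+2ih'))=\int_K\bigl(\pi_\lambda(\exp h)\pi_\lambda(\exp ih')1\bigr)\cdot\bigl(\pi_{-\lambda}(\exp(-ih'))1\bigr)\,dk .
\]
Hence $\phi_\lambda(\exp h)$ is holomorphic in $(\lambda,h)$ for $\max|\im h_j|<\pi/2$. Since $\|\pi_\lambda(\exp h)\|$ grows at most exponentially for real $h$, so does $\phi_\lambda(\exp h)$ on smaller closed tubes, locally uniformly in $\lambda$. See also \cite[Appendix]{HO} for such bounds.

As $\phi_\lambda$ is even in each $h_j$, it follows that $\psi_\lambda$ is holomorphic on $(\CC\setminus(-\infty,-1])^r$. If $|\arg x_j|\leq\pi-\delta$, then $|\im h_j|\leq(\pi-\delta)/2$, so $\psi_\lambda$ has polynomial growth on such products of sectors. Let $b_\lambda(\xi)$ be the mean of $\psi_\lambda(\xi x(v))$ over the unit sphere of $\frakq_+$. It is holomorphic on $\CC\setminus(-\infty,-1]$, of polynomial growth for $|\arg\xi|\leq\pi-\delta$, and
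\[
\Phi(t;\lambda)=\frac1{(n-1)!\,t^n}\int_0^\infty e^{-\xi/t}\,\xi^{n-1}b_\lambda(\xi)\,d\xi .
\]
The assertions on $\Phi$ follow by rotating the ray of integration and applying Watson's lemma. The function $b_\lambda$ is $W$-invariant in $\lambda$, hence holomorphic on $V$, and by Cauchy's estimates the same argument applies to $\partial_vb_\lambda$.
\end{proof}

\subsection{Growth at infinity}
We next want to show that $f_d$ cannot be a non-zero polynomial. This requires a lower bound for $\Phi$. We write $\tr\lambda=\sum\lambda_j$.

\begin{lemma}\label{lem:growth}
Let $\lambda^0\in\CC^r$ and $\sigma=\sum_j(|\re\lambda_j^0|-\rho_j)$. As $t\to+\infty$, we have $\Phi(t;\lambda)=O(t^{\sigma+1/2})$ uniformly for $\lambda$ near $\lambda^0$, and $t^{-\sigma}\Phi(t;\lambda^0)$ does not tend to $0$.
\end{lemma}

\begin{proof}
Put $\nu=\re\lambda^0$. By $W$-invariance we may assume that $\nu_1\geq\cdots\geq\nu_r\geq0$, and that $\im\lambda^0_j\geq0$ whenever $\nu_j=0$. Let $\sE$ be the group of sign changes of the coordinates with $\nu_j=0$.

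Let $\varphi_\lambda$ be the spherical function of the symmetric cone of rank $r$ and multiplicity $a$ which is obtained by averaging the power function $\Delta_{\lambda-\rho}$, see \cite{FK}. It is homogeneous of degree $\tr(\lambda-\rho)$. Suppose that $|\re\lambda_j-\nu_j|\leq\epsilon\leq1/8$ for all $j$. The usual bounds for spherical functions \cite[Chapter~IV]{He84} give, on $\sC$,
\[
|\psi_\lambda(x)|\leq C\prod(1+x_j)^{\nu_j-\rho_j+2\epsilon},\qquad
|\varphi_\lambda(x)|\leq C\prod x_j^{\nu_j-\rho_j}(x_j+x_j^{-1})^{2\epsilon}.
\]
Moreover $d\omega\leq C\prod x_j^{2\rho_j-1}e^{-x_j}dx$ and $\rho_j\geq1/2$. So for $t\geq1$,
\begin{equation}\label{eq:dom}
\bigl(|\psi_\lambda(tx)|+|\varphi_\lambda(4tx)|\bigr)\,d\omega(x)\leq Ct^{\sigma+2r\epsilon}\prod x_j^{-3/4}e^{-x_j/2}\,dx .
\end{equation}
This proves the upper bound.

\emph{First step: asymptotics on a circle.} Fix $u\in(0,1)^r$ with rationally independent coordinates, and let $\lambda=\lambda^0+\zeta u$ with $|\zeta|=\epsilon$. With $q_j=e^{2h_j}$, Harish-Chandra's expansion \cite[Chapter~IV, \S5]{He84} reads
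\begin{equation}\label{eq:HC}
\phi_\lambda(\exp(h)o)=\sum_{w\in W}c(w\lambda)\sum_\ell\Gamma_\ell(w\lambda)\,q^{w\lambda-\rho-\ell},
\end{equation}
where $q^{-\ell}$ runs through the monomials in $q_2/q_1,\ldots,q_r/q_{r-1},1/q_r$. It is valid off a locally finite union of hyperplanes with rational normals, and our circle avoids these if $\epsilon$ is small. On the circle we have Gangolli's estimate $|\Gamma_\ell(w\lambda)|\leq C_\epsilon(1+|\ell|)^{M_0}$, with $M_0$ independent of $\epsilon$. Indeed, its proof (loc.\ cit.) uses only a bound $|\langle\ell,\ell-2w\lambda\rangle|\geq c|\ell|^2$ for the denominators in the recursion, and $c=1/2$ works outside a fixed finite set of $\ell$.

For $\tr\ell=0$ the recursion for $\Gamma_\ell$ involves only the roots $h_j-h_k$, and it is that of the cone. Hence the terms of \eqref{eq:HC} with $w\in\mathfrak S_r$ and $\tr\ell=0$ add up to $c'(\lambda)\varphi_\lambda(q)$, where $c'$ is the quotient of the two $c$-functions. By the Gindikin--Karpelevich formula,
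\[
c'(\lambda)=\mathrm{const}\cdot\prod_j\frac{4^{-\lambda_j}\Gamma(2\lambda_j)}{\Gamma(\lambda_j+\frac{b+1}2)^2}\prod_{j<k}\frac{\Gamma(\lambda_j+\lambda_k)}{\Gamma(\lambda_j+\lambda_k+\frac a2)} .
\]

For small $\delta>0$, let $\sC_t\subseteq\sC$ be given by $x_1\leq t^\delta$, $x_r\geq t^{-\delta}$ and $x_j-x_{j+1}\geq t^{-\delta}$. We apply \eqref{eq:HC} to $\psi_\lambda(tx)$ with $x\in\sC_t$. Then $q_j=4tx_j+O(1)$ and $1-q_{j+1}/q_j\geq ct^{-2\delta}$. So the inner series converges absolutely with bound $O(t^{\tr(w\nu-\rho)+M(\delta+\epsilon)})$, where $M$ denotes constants independent of $\delta$ and $\epsilon$. For the terms with $\tr\ell>0$ this bound improves by a factor $t^{-1}$. The same holds for the error made by replacing $q$ with $4tx$. Moreover, $\tr(w\nu)<\tr\nu$ unless $w\in\mathfrak S_r\sE$. Therefore, with $\delta_0>0$ depending only on $\nu$,
\[
\psi_\lambda(tx)=\sum_{e\in\sE}c'(e\lambda)\varphi_{e\lambda}(4tx)+O\bigl(t^{\sigma-\delta_0+M(\delta+\epsilon)}\bigr)\qquad(x\in\sC_t).
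\]
By \eqref{eq:dom} and H\"older's inequality with exponents $5/4$ and $5$, the integrals of $\psi_\lambda(tx)$ and $\varphi_{e\lambda}(4tx)$ over $\sC\setminus\sC_t$ are $O(t^{\sigma+2r\epsilon-\delta/5})$. We choose first $\delta$ and then $\epsilon$ small, and obtain uniformly on the circle
\begin{equation}\label{eq:asy}
\Phi(t;\lambda)=\sum_{e\in\sE}\gamma(e\lambda)\,t^{\tr(e\lambda-\rho)}+o(t^\sigma),
\end{equation}
where $\gamma(\lambda)=4^{\tr(\lambda-\rho)}c'(\lambda)\int\varphi_\lambda\,d\omega$. By Gindikin's gamma integral \cite[Theorem~VII.1.1]{FK}, the last integral is a non-zero constant times $\prod_j\Gamma(\lambda_j+\frac{b+1}2)$. Thus $\gamma(\lambda)\prod_{j\leq k}(\lambda_j+\lambda_k)$ is holomorphic and without zeros where all $\re\lambda_j>-1/4$.

\emph{Second step: the center of the circle.} Take the mean of \eqref{eq:asy} over the circle. It follows that, up to $o(1)$, $t^{-\sigma}\Phi(t;\lambda^0)$ is a linear combination of functions $t^{i\tau}(\log t)^k$ with real $\tau$. Such a combination tends to $0$ only if all its coefficients vanish.

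Let $J=\{j:\lambda_j^0=0\}$ and $D=|J|(|J|+1)/2$. By our choice of $\lambda^0$, the equality $\tr(e\lambda^0)=\tr\lambda^0$ holds only if $e$ changes no sign outside $J$, and $\lambda^0_j+\lambda^0_k=0$ only if $j,k\in J$. So the coefficient of $t^{\tr(\lambda^0-\rho)}(\log t)^D$ in the mean of \eqref{eq:asy} is a non-zero multiple of
\[
\sum_{e\in\{\pm1\}^J}\frac{(\tr(eu))^D}{\prod_{j\leq k,\ j,k\in J}(e_ju_j+e_ku_k)} .
\]
By the Atiyah--Bott localization formula, this sum is the degree of the $D$-dimensional Grassmannian of Lagrangian subspaces of $\CC^{2|J|}$ in its Pl\"ucker embedding. (It is $1$ if $J$ is empty.) In particular it is not zero.
\end{proof}

\begin{proposition}\label{prop:poly}
If $f_d$ is a polynomial, then $d$ is trivial.
\end{proposition}

\begin{proof}
Write $f_d=\theta P$ for a polynomial $P$ with $P(0)=0$. It suffices to show that $P=0$, so assume the contrary.

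If $d=(z,z')$, summation gives $\Phi(t;z)=e^{P(t)}\Phi(t;z')$. Hence $\Phi(t;z)$ decays exponentially along some ray in $|\arg t|\leq\pi$. This ray lies in the boundary of a half-plane on which $\Phi(\,\cdot\,;z)$ is holomorphic, continuous up to the boundary and of polynomial growth. For a non-zero function of this kind, $\log|\Phi|/(1+|t|^2)$ is integrable along the boundary. So $\Phi(\,\cdot\,;z)=0$, which contradicts $F(0)=1$.

If $d$ is a tangent vector $v$ at $z$, summation gives $\partial_v\Phi=P\,\Phi$ at $z$. The left side is $O(t^{\sigma+1/2})$ by Lemma~\ref{lem:growth} and Cauchy's estimates on $V$. Thus $\Phi(t;z)=O(t^{\sigma-1/2})$, which contradicts the same lemma.
\end{proof}

\subsection{Rigidity}
The series $f_d$ may converge for a non-trivial datum, for instance if $F(t;z)$ and $F(t;z')$ are polynomials. However, the base points of such data cannot move.

\begin{proposition}\label{prop:rigid}
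Let $S$ be a smooth irreducible affine curve which parametrizes an algebraic family of non-trivial data. If $f_d$ converges at all points of a non-empty open subset of $S$, in the classical topology, then the base points are constant on $S$.
\end{proposition}

\begin{proof}
Assume that they are not. Then they have a pole at some point of the completion $\overline S$. On a ramified cover of a small disc around this point, with coordinate $\zeta$, the numbers $\lambda_j$ of the base points are meromorphic in $\zeta$. Let $e\geq1$ be the largest pole order, and put $\hbar=\zeta^e$. The rescaled base points $\hbar^2y$ and, in the case of pairs, $\hbar^2y'$ are holomorphic at $\zeta=0$. Their values $\eta$ and $\eta'$ there are not all zero. Put
\[
g(\zeta,t)=\hbar\,f_{d(\zeta)}(\hbar t).
\]
This is the difference, or the derivative, of the left side of \eqref{eq:exp} at the rescaled datum. In the case of tangent vectors we multiply $v$ by a power of $\zeta$ so that the rescaled vector is holomorphic. Then every coefficient of $g$, as a series in $t$, is holomorphic on a disc $\Delta$ around $\zeta=0$.

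\emph{First step.} We claim that $g$ is the Taylor series of a meromorphic function on $\Delta\times\CC$, after shrinking $\Delta$. The coefficient $f_m$ of $t^m$ in $f_d$ is a regular function on $S$ with poles of order $O(m)$ on $\overline S$. By Baire's theorem, $|f_m|^{1/m}$ is bounded uniformly in $m$ on some disc in $S$. Compare $\frac1m\log|f_m|$ with the Green functions of the complement of this disc in $\overline S$. This shows that $|f_m|^{1/m}$ is uniformly bounded on each compact subset of $S$. We apply this to the image of $\partial\Delta$. By the maximum principle, $g$ converges on $\Delta\times\{|t|<\epsilon\}$ for some $\epsilon>0$.

For $\zeta\neq0$, Lemma~\ref{lem:sum} continues $g$ to an infinite sector of opening $3\pi$ in $t$, meromorphically in both variables. The continuation is single-valued since it is so for small $t$. Thus $g$ is meromorphic on
\[
\bigl(\Delta\times\{|t|<\epsilon\}\bigr)\cup\bigl((\Delta\setminus\{0\})\times\CC\bigr).
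\]
By Levi's theorem, meromorphic functions extend from a Hartogs figure to the polydisc \cite[Chapter~1]{Siu}. This proves the claim.

Let $\sM\subseteq\CC[[t]]$ consist of the Taylor series of functions that are meromorphic on $\CC$ and regular at $0$. Since $g$ is holomorphic near the origin, the claim implies $g\in\sM[[\zeta]]$.

\emph{Second step.} We show that this is impossible. In the case of pairs, the coefficient of $\zeta^0$ is $U_0(t;\eta)-U_0(t;\eta')$. It has a branch point unless $\eta$ and $\eta'$ agree up to order. So in both cases the rescaled base points tend to a single point $\eta\neq0$ of $V$.

For each value $c$ which occurs $r_c\geq1$ times among the $\eta_j$, put
\[
q_{c,k}=\sum_{j:\ \eta_j=c}(y_j-c)^k,\qquad1\leq k\leq r_c .
\]
These are local coordinates on $V$ at $\eta$. Let $\partial_{c,k}$ be the partial derivatives. Let $\delta_{c,k}(\zeta)$ be the differences of the coordinates of the two rescaled points, respectively the components of the rescaled vector. They do not all vanish identically.

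The summands of $U_0$ with $\eta_j=0$ contribute an element of $\CC[t][[\zeta]]$ to $g$. Indeed, their coefficient of $t^{2k-1}$ is a polynomial of weighted degree $k$ in the $q_{0,l}$, weighted homogeneous, and the $q_{0,l}$ vanish at $\zeta=0$. By \eqref{eq:exp}, the rest of $g$ is
\[
\sum_{c\neq0}\sum_k\delta_{c,k}\bigl(\partial_{c,k}U_0(t;\eta)+O(\zeta)\bigr)
+\sum_k\hbar\,\delta_{0,k}\bigl(\partial_{0,k}U_1(t;\eta)+O(\zeta)\bigr).
\]
Taking the lowest power of $\zeta$ which occurs in the $\delta_{c,k}$, $c\neq0$, and the $\hbar\delta_{0,k}$, we find a non-trivial linear combination of the series $\partial_{c,k}U_0(t;\eta)$, $c\neq0$, and $\partial_{0,k}U_1(t;\eta)$ which lies in $\sM$. The former are odd in $t$ and the latter are even, so we may treat them separately. By Proposition~\ref{prop:top} they are, up to non-zero factors and added polynomials,
\[
t^{2k-1}(1+4ct^2)^{\frac12-k}\qquad\text{and}\qquad t^{2k}\sum_{c\neq0}r_c(1+4ct^2)^{-\frac12}.
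\]
Here we used $a\neq0$. The last sum is not empty because $\eta\neq0$. Hence every non-trivial linear combination of either family has a branch point. This is a contradiction.
\end{proof}

\subsection{Main result}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{A}]
Call $s\in(\CC^*)^N$ \emph{exceptional} if the coefficients of \eqref{eq:prod} do not generate $\bigotimes\DD(\Omega_i)$. By Theorem~\ref{B} they define a finite morphism on $\prod V_i$. A finite morphism is a closed embedding if and only if it is injective on points and on tangent vectors. So $s$ is exceptional if and only if there are data $d_i$ for the $\Omega_i$, of the same kind and not all trivial, such that
\begin{equation}\label{eq:rel}
\sum_if_{d_i}(s_it)=0 .
\end{equation}
This is a system of polynomial equations over $\overline\QQ$ in $(s,d)$.

We first show that it has no such solution if all $s_i/s_j$, $i\neq j$, are transcendental. Assume that it has one, and omit the indices for which $d_i$ is trivial. At least two indices remain. Consider the Zariski closure of the point $(s,d)$ over $\overline\QQ$. It is an irreducible variety on which \eqref{eq:rel} holds and no ratio $s_i/s_j$ is constant. In its open subset where all $s_i$ are non-zero and all $d_i$ are non-trivial, choose two points at which each ratio takes different values, and join them by an irreducible curve. We obtain a smooth irreducible affine curve $S$ of solutions, with non-zero $s_i$, non-trivial $d_i$ and non-constant ratios.

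On a non-empty open subset of $S$ no ratio $s_i/s_j$ is real. By Lemma~\ref{lem:sum}, $f_{d_i}(s_it)$ is summable in all directions except possibly $\pi-\arg s_i$, and on this subset these directions are distinct. By \eqref{eq:rel}, each $f_{d_i}(s_it)$ is then summable in its own exceptional direction as well, so it converges. By Proposition~\ref{prop:rigid}, all base points are constant on $S$.

Hence the coefficients $f_{i,m}$ of $f_{d_i}$ lie in a finite-dimensional space $\mathcal F_i$ of regular functions on $S$ which does not depend on $m$. It is spanned by $1$ in the case of pairs, and by the components of the vector in the case of tangent vectors. Equation \eqref{eq:rel} says that $\sum_is_i^mf_{i,m}=0$ for all $m$.

We claim that the sum of the spaces $s_i^m\mathcal F_i$ is direct for all large $m$. Choose bases of the $\mathcal F_i$ and a local coordinate on $S$, and allow $m$ to be complex. The Wronskian of the resulting spanning set is $\prod_is_i^{m\dim\mathcal F_i}$ times a polynomial in $m$ with holomorphic coefficients. If $m$ is irrational, the spaces $s_i^m\mathcal F_i$ transform under distinct characters of $\pi_1(S)$, because each $s_i/s_j$ has a zero on $\overline S$. So the polynomial is not zero, and the claim follows. Thus $f_{i,m}=0$ for large $m$, which contradicts Proposition~\ref{prop:poly}.

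We have shown that the exceptional set lies in the countable union of the hyperplanes $s_i=cs_j$ with $i\neq j$ and $c\in\overline\QQ$. By \eqref{eq:rel} and Chevalley's theorem it is constructible. Hence each irreducible component of its closure lies in one of these hyperplanes, and finitely many of them suffice. Since $\varepsilon_i=p_is_i$ with integers $p_i$, the theorem follows.
\end{proof}

\begin{remark}
A flat factor $\CC^k$ multiplies $F_X$ by the exponential of $t$ times its Laplacian, so it changes only $\kappa_1$. The proofs of Theorems~\ref{A} and~\ref{B} work equally well for the algebra generated by $\kappa_2,\kappa_3,\ldots$. Hence both theorems extend to all simply connected Hermitian symmetric spaces, with $\DD_{\Aut(X)}(X)$ in place of $\DD_G(X)$ and $\DD_G(X)^\Pi$.
\end{remark}

\section{Higher Laplacians for exceptional metrics}\label{sec:exc}

\subsection{The adjoint representation}

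\begin{proof}[Proof of Theorem~\ref{C}(i)]
The $H$-fixed vectors in $\frakg_i$ form the line $\CC Z_i$. By \eqref{eq:tensor}, $\DD_G(X)$ acts on this line by a character $\chi_i$. Since $[\frakq_+,[\frakq_+,Z_i]]=0$, formula \eqref{eq:L} gives $\chi_i(L_m)=0$ for $m\geq2$. For $m=1$ it gives $\chi_i(L_1)Z_i=\sum_\alpha[X_\alpha,Y_\alpha]$, summed over the $n_i=\dim\Omega_i$ basis vectors in $\frakg_i$. Pairing with $Z_i$, we get
\[
2n_i\,\chi_i(L_1)=\sum_\alpha B(X_\alpha,Y_\alpha)=2n_i\varepsilon_i .
\]
Thus $\chi_i=\chi_j$ on $\LL(X)$ if $\varepsilon_i=\varepsilon_j$. Now let $D$ be the sum of the operators $L_1$ of all factors isomorphic to the $i$-th one. Then $D$ is $\Aut(X)$-invariant, $\chi_i(D)=\varepsilon_i\neq0$ and $\chi_j(D)=0$. So $D\notin\LL(X)$. The last assertion holds because the Bergman metric is Einstein.
\end{proof}

\subsection{Matrix balls}
For the disc we have $\psi_\lambda(x)={}_2F_1(\frac12+\lambda,\frac12-\lambda;1;-x)$, so by Proposition~\ref{prop:int} its series $F$ is
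\[
u_\lambda(t)=\sum_{m\geq0}\frac{t^m}{m!}\prod_{l=0}^{m-1}\bigl(\lambda^2-(l+\tfrac12)^2\bigr).
\]
Let $\Omega$ be the ball of $r\times r$ matrices, so $a=2$, $b=0$ and $\rho_j=r-j+\frac12$. By the formula of Berezin and Karpelevich \cite{Ho82}, its function $\psi_\lambda(x)$ is a constant multiple of
\[
\det\bigl(\psi^{\mathrm{disc}}_{\lambda_j}(x_k)\bigr)\Big/\prod_{j<k}(\lambda_j^2-\lambda_k^2)(x_j-x_k).
\]
Insert this into $\Phi$ and apply Andr\'eief's identity. The entries of the resulting determinant are the integrals $\int_0^\infty\psi^{\mathrm{disc}}_{\lambda_j}(tx)x^{k-1}e^{-x}dx$, with expansions $(\theta+1)\cdots(\theta+k-1)u_{\lambda_j}$. Row operations reduce them to $t^{k-1}u_{\lambda_j}^{(k-1)}$. Hence $F$ is a Wronskian with respect to $t$:
\begin{equation}\label{eq:wr}
F(t;\lambda)=\mathrm{const}\cdot\frac{\operatorname{Wr}(u_{\lambda_1},\ldots,u_{\lambda_r})}{\prod_{j<k}(\lambda_j^2-\lambda_k^2)} .
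\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}(iii)]
We have $u_{3/2}=1+2t$ and $u_{5/2}=1+6t+12t^2$. For $r=2$, \eqref{eq:wr} gives
\[
F\bigl(t;(\tfrac52,\tfrac32)\bigr)=1+6t+6t^2=\bigl(1+(3+\sqrt3)t\bigr)\bigl(1+(3-\sqrt3)t\bigr).
\]
Here $s_1=1$ and $2s_{2},2s_3=3\pm\sqrt3$, and $F(t;\rho)=1$ for each factor. By \eqref{eq:prod}, the higher Laplacians take the same values at the two points $((\frac52,\frac32),\frac12,\frac12)$ and $((\frac32,\frac12),\frac32,\frac32)$. Since $\Pi$ is trivial, $\DD_{\Aut(X)}(X)$ separates these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
We first show that the series $\partial_j\partial_k\log F(t;\rho)$, $j<k$, are linearly dependent, where $\partial_j=\partial/\partial\lambda_j$. Let $E=\sum_{m\geq0}m!\,(-t)^m$, so that $\theta E=t^{-1}(1-E)-E$. Let $\sR[i,j]$ be the span of all $t^l$ and $t^lE$ with $i\leq l\leq j$. Then $\theta\,\sR[i,j]\subseteq\sR[i-1,j]$.

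The series $u_{\rho_k}$ is a polynomial of degree $d=r-k$. Let $g_k$ be the derivative of $u_\lambda$ with respect to $\lambda$ at $\rho_k$. For $m>d$ its coefficient of $t^m$ is $(-1)^{m-d-1}(m-d-1)!\,(m+1)\cdots(m+d)$. So $g_k$ differs from $(\theta+1)\cdots(\theta+d)(t^{d+1}E)$ by a polynomial of degree at most $d$. Hence $g_k\in\sR[0,r]$, and its $l$-th derivative satisfies $g_k^{(l)}\in\sR[-2l,r-l]$.

Since the $u_{\rho_j}$ form a basis of the polynomials of degree less than $r$, we can define series $M_{jk}\in\sR[2-2r,r]$ by
\[
\sum_{l<r}g_k^{(l)}(t)\frac{(\tau-t)^l}{l!}=\sum_jM_{jk}(t)\,u_{\rho_j}(\tau).
\]
Then $g_k^{(l)}=\sum_jM_{jk}u_{\rho_j}^{(l)}$ for $l<r$. Differentiating the determinant \eqref{eq:wr}, we obtain
\[
\partial_j\partial_k\log F(t;\rho)=\mathrm{const}-M_{jk}M_{kj}\qquad(j\neq k).
\]
These series lie in the span of the $t^lE^e$ with $4-4r\leq l\leq2r$ and $0\leq e\leq2$. Its dimension is at most $18r-9$, which is less than $\binom r2$ for $r\geq37$. Hence there is a non-zero operator $Q=\sum_{j<k}c_{jk}\partial_j\partial_k$ which annihilates all cumulants of $\Omega$ at $\rho$.

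Now let $X=\Omega\times\Omega$ with $s_1=s_2$. For $D\in\DD_{\Aut(X)}(X)$, the polynomial $D(\rho+\xi,\rho-\xi)$ is even in $\xi\in\CC^r$. Therefore
\[
\delta(D)=Q_\xi\,D(\rho+\xi,\rho-\xi)\big|_{\xi=0}
\]
is a derivation at the point $(\rho,\rho)$. By \eqref{eq:prod} it annihilates the cumulants of $X$, and hence all of $\LL(X)$. On the other hand, $\rho$ is regular, so some $P\in\DD(\Omega)$ has a differential at $\rho$ on which the symbol of $Q$ does not vanish. Then $D=(P(\lambda)-P(\lambda'))^2$ is $\Aut(X)$-invariant and $\delta(D)\neq0$. Thus $D\notin\LL(X)$.
\end{proof}

\end{document}
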